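\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Stable Fano antiresonances induced by $\mathcal{PT}$-symmetric complex potentials in quantum-dot chains of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mirror-symmetric chain of $N$ quantum dots whose end dots carry gain and loss $\pm i\gamma$ and are attached to both leads. Such potentials turn decoupled states into Fano antiresonances, but they have recently been shown to cause an instability at arbitrarily small $\gamma$. We treat both effects exactly for all $N$. If the Hermitian structure has no bound or threshold state outside the open band, the number of growing modes is an explicit staircase function of $\gamma$. At zero flux, every induced antiresonance then comes with a growing mode at every $\gamma>0$. This obstruction can be overcome. For every $N$ and every lead coupling, we construct chains in which all $\lfloor N/2\rfloor$ decoupled states become exact antiresonances while the full Hamiltonian is similar to a Hermitian one. For uniform chains with magnetic flux, we obtain in closed form the sharp window of $\gamma$ in which chains of all lengths are stable and have only real transmission zeros.
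\end{abstract}
\maketitle

\section{Introduction}
Non-Hermitian Hamiltonians with parity-time ($\mathcal{PT}$) symmetry can have real spectra~\cite{Bender}, and balanced gain and loss offer a way to control interference in low-dimensional transport. They can leave the scattering matrix unitary~\cite{JinSong}, reshape Fano profiles~\cite{Zhu}, and produce one-way transmission in the presence of magnetic flux~\cite{Li}. A related subject is the decoupling of molecular states from the leads, which is well understood in Hermitian quantum-dot (QD) structures~\cite{Han,Gorb}. Zhang, Gong, Yi, and Du~\cite{Source} joined these subjects by adding potentials $\pm i\gamma$ to the terminal QDs of a chain coupled to two leads. From formulas for $N=2,3$ and spectra for $N=4,5$, they concluded that the decoupled states turn into Fano antiresonances.

A stationary spectrum describes an experiment only if no mode grows in time~\cite{Zheng1}. Growing bound states were analyzed for a three-site defect in Ref.~\cite{Garmon}. For $n$ gain-loss cells connected in series, Zheng~\cite{Zheng2} found the instability threshold $2\sin(\pi/4n)$, which vanishes for long structures. The work closest to ours is Ref.~\cite{Zheng3}. It shows by second-order perturbation theory that a decoupled state acquires a growth rate proportional to $\gamma^2$ whenever the gain and loss couple it to the continuum, and it confirms this in three-site and four-site models. The remedy proposed there is to place the gain and loss where the decoupled state vanishes. The state then stays decoupled and produces no antiresonance. This leaves the question of whether the effect of Ref.~\cite{Source} can occur in a stable system.

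In this work we show that it can, for every $N$. We first extend the antiresonance rule to all mirror-symmetric chains (Result 1), which is elementary. We then count the growing modes at all $\gamma$ (Result 2), and find that every antiresonance induced in the examples of Ref.~\cite{Source} belongs to an unstable system. Our main result is a construction of stable chains in which all decoupled states become antiresonances (Result 3). Finally, we find an exact length-independent stability window for uniform chains with flux (Result 4).

\section{Theoretical model}
We take the hopping in the leads as the unit of energy and use the single-particle Hamiltonian
\begin{align}
H={}&H_0+i\gamma\big(|N\rangle\langle N|-|1\rangle\langle 1|\big)+\sum_{\alpha=L,R}H_\alpha,\notag\\
H_0={}&\sum_{l=1}^N E_l|l\rangle\langle l|+\sum_{l=1}^{N-1}t_l\big(|l\rangle\langle l+1|+{\rm h.c.}\big),\notag\\
H_\alpha={}&\sum_{j\ge1}|\alpha,j\rangle\langle\alpha,j+1|\notag\\
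&+|\alpha,1\rangle\big(v_{\alpha1}\langle1|+v_{\alpha N}\langle N|\big)+{\rm h.c.}
\end{align}
Here $N\ge2$, $\gamma\ge0$, the levels $E_l=E_{N+1-l}$ are real, and $t_l=t_{N-l}>0$. The flux enters through $v_{L1}=v_{RN}=ve^{i\phi/4}$ and $v_{LN}=v_{R1}=ve^{-i\phi/4}$, with $v>0$. We write
\begin{equation}
a=4v^2\cos^2\frac\phi4,\quad b=4v^2\sin^2\frac\phi4,\quad m=\lfloor N/2\rfloor .
\end{equation}
The energy is parametrized by $z=\lambda+\lambda^{-1}$ with $|\lambda|\le1$. The surface Green function of a lead is then $\lambda$. For $z=\omega+i0$ in the band $(-2,2)$, it equals $(\omega-i\rho)/2$ with $\rho=\sqrt{4-\omega^2}$.

Let $|\pm\rangle=(|1\rangle\pm|N\rangle)/\sqrt2$. Eliminating the sub-chain of QDs $2,\dots,N-1$ gives
\begin{align}
Z_\pm(z)&\equiv\langle\pm|(z-H_0)^{-1}|\pm\rangle^{-1}\notag\\
&=z-c_\pm-\sum_{\mu\in M_\pm}\frac{r_\mu}{z-\mu},\label{Z}
\end{align}
with real $c_\pm$ and $r_\mu>0$. The sets $M_\pm$ contain the sub-chain levels of mirror parity $\pm$. An open chain has simple eigenvalues, so these sets are disjoint. They have $N-m-1$ and $m-1$ elements, respectively. The zeros of $Z_\pm$ are the molecular levels of parity $\pm$, and $Z_\pm'\ge1$ on the real axis.

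In the basis $|\pm\rangle$, the leads couple through the row vectors $w_{L,R}=\sqrt2v(\cos\frac\phi4,\pm i\sin\frac\phi4)$. Their total self-energy is $\lambda\,{\rm diag}(a,b)$. The terminal block of $(z-H)^{-1}$ is therefore
\begin{equation}
\mathcal G=\begin{pmatrix}A&i\gamma\\ i\gamma&B\end{pmatrix}^{-1}
=\frac1D\begin{pmatrix}B&-i\gamma\\ -i\gamma&A\end{pmatrix},\label{G}
\end{equation}
where
\begin{equation}
A=Z_+-a\lambda,\quad B=Z_--b\lambda,\quad D=AB+\gamma^2 .
\end{equation}
The transmission function is $T=|\tau|^2$, with $\tau=\rho\,w_R\mathcal Gw_L^\dagger$ or $\rho\,w_L\mathcal Gw_R^\dagger$ for the two directions. Explicitly,
\begin{equation}
\tau=\frac{2v^2\rho}{D}\Big[Z_-\cos^2\frac\phi4-Z_+\sin^2\frac\phi4\mp\gamma\sin\frac\phi2\Big].\label{tau}
\end{equation}

The determinant of the inverse Green matrix of all $N$ QDs is $QD$, where $Q$ is the characteristic polynomial of the sub-chain. As $Q$ has real zeros, the growing modes are the zeros of $D$ with ${\rm Im}\,z>0$. We denote their number, with multiplicity, by $n(\gamma)$. We call the system \emph{stable} if $\sup_{t\ge0}\|e^{-iHt}\|<\infty$. This is stronger than $n(\gamma)=0$, since it also excludes power-law growth.

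\section{Analysis about decoupling and stability}
At $\phi=0$ and $\gamma=0$, the $m$ molecular states of odd parity are decoupled. We denote their energies by $\varepsilon_j$, and call $\varepsilon_j$ \emph{regular} if $\varepsilon_j\notin M_+$.

\medskip
\noindent\textbf{Result 1.} \emph{Let $\phi=0$. At $\gamma=0$, the antiresonances are the points of $M_+$ in the band. For every $\gamma>0$, each regular $\varepsilon_j$ in the band is an additional exact antiresonance. If all $\varepsilon_j$ are regular, the original antiresonances survive and there are no others.}
\medskip

Indeed, Eq.~(\ref{tau}) reduces to
\begin{equation}
T=\frac1{1+\xi^2},\quad \xi=\frac{2}{a\rho}\Big(Z_++\frac{\gamma^2}{Z_-}-\frac{a\omega}2\Big).
\end{equation}
The zeros of $T$ are the poles of $\xi$, and each simple pole gives a Fano profile. At $\phi=2\pi$ the two parities are interchanged.

In a uniform chain with $E_l=0$ and $t_l=t_c$, the $\varepsilon_j$ are $2t_c\cos\frac{l\pi}{N+1}$ with $l$ even, and $M_+$ consists of $2t_c\cos\frac{l\pi}{N-1}$ with $l$ odd. All decoupled levels are thus regular, except for the central one when $N\equiv3\pmod4$.

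We count the growing modes under either of two conditions.

(U) Neither $A$ nor $B$ vanishes at a real energy with $|\omega|\ge2$. This means that the Hermitian structure has no bound state outside the band and no threshold state at its edges. It holds, for example, if $\|H_0\|+\max(a,b)<2$.

(S) $\phi=0$ or $2\pi$, $v\le1$, and $\|H_0\|\le1$. This covers the parameters used in Ref.~\cite{Source} at these fluxes.

\medskip
\noindent\textbf{Result 2.} \emph{Assume (U) or (S). Let $\omega_j$ be the zeros in the band of}
\begin{equation}
h(\omega)=aZ_-(\omega)+bZ_+(\omega)-ab\,\omega .\label{h}
\end{equation}
\emph{Then $\gamma_j=\sqrt{-(AB)(\omega_j)}$ is real, and for all $\gamma\ge0$}
\begin{equation}
n(\gamma)=\#\{j:\gamma_j<\gamma\}.\label{count}
\end{equation}
\emph{(i) At $\phi=0$, the $\omega_j$ are the $m$ decoupled levels, and $\gamma_j=0$ exactly for the regular ones. At $\phi=2\pi$ the parities are interchanged.}

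\noindent\emph{(ii) If $ab>0$, there are $N-1$ points $\omega_j$, and}
\begin{equation}
\gamma_j^2=ab\Big(1+x_j^2-\frac{\omega_j^2}4\Big),\quad x_j=\frac{Z_+(\omega_j)}a-\frac{\omega_j}2 .\label{gj}
\end{equation}
\emph{The system is then stable for $\gamma<\gamma_c\equiv\min_j\gamma_j$.}
\medskip

To prove this, we regard $D$ as a rational function of $\lambda$. Its coefficients are real, its poles do not depend on $\gamma$, and its zeros move continuously with $\gamma^2$. The half plane ${\rm Im}\,z>0$ corresponds to the lower half of the unit disk. At $\gamma=0$ this region contains no zero, because ${\rm Im}\,A$ and ${\rm Im}\,B$ are positive there. Zeros can enter or leave only through the diameter $[-1,1]$ or through the arc that represents the band.

We first exclude the diameter. Under (U), $A$ and $B$ have no poles at $|\omega|\ge2$, since an outermost pole would be followed by a zero. Both have the sign of $\omega$, so $D>0$ there.

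Under (S), take $\phi=0$ and $0<\lambda\le1$. The other three cases are symmetric. The spectral decomposition of $H_0$ gives $Z_\pm\ge z-1\ge1$ and $0<Z_-'/Z_-\le1/(z-1)\le1$. At a zero of $D$ we thus have $1-a\lambda\le A\le0$, and
\begin{align}
-\frac{1}{Z_-}\frac{dD}{d\lambda}&=a+(\lambda^{-2}-1)\Big(Z_+'+A\frac{Z_-'}{Z_-}\Big)\notag\\
&\ge a+(\lambda^{-2}-1)(2-a\lambda).
\end{align}
The last expression is linear in $a$. It is nonnegative at $a=0$ and equals $4\lambda+2(\lambda^{-1}-1)^2$ at $a=4$, so it is positive for $0<a\le4$. Every zero on the diameter is therefore simple. A simple real zero stays real under small changes of $\gamma$, so it cannot pass into or out of the half disk.

On the arc, direct multiplication gives
\begin{equation}
{\rm Im}\,D=\tfrac12\rho\,h(\omega).\label{ImD}
\end{equation}
Moreover $h'\ge a+b-ab>0$. This is clear if $ab=0$. Under (U), Eq.~(\ref{Z}) gives $0<A(2)-A(-2)\le4-2a$, so $a<2$, and likewise $b<2$.

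If $b=0$, then $h=aZ_-$ vanishes at the $\varepsilon_j$, all of which lie in the band. The product $AB$ is zero at a regular level. It equals $-r_\mu Z_-'(\mu)<0$ if $\varepsilon_j=\mu\in M_+$. This gives (i).

If $ab>0$, then $h$ has $N-2$ poles in the band, and these are also poles of $D$. At $\omega=\pm2$, $h=aB+bA$ has the sign of $\omega$. Being increasing between its poles, $h$ has exactly $N-1$ zeros. There $A=a(x_j+i\rho/2)$ and $B=b(-x_j+i\rho/2)$, which gives Eq.~(\ref{gj}).

In all cases, a zero of $D$ lies on the arc only at $\omega=\omega_j$, $\gamma=\gamma_j$. By Eq.~(\ref{ImD}) it is simple, and it moves according to
\begin{equation}
{\rm Im}\frac{dz}{d\gamma^2}=-{\rm Im}\frac1{D'}=\frac{\rho\,h'(\omega_j)}{2|D'|^2}>0 .
\end{equation}
One zero enters at each $\gamma_j$ and none ever leaves. This proves Eq.~(\ref{count}).

It remains to show stability in (ii). For $0\le\gamma<\gamma_c$, $D$ has no zero with ${\rm Im}\,z\ge0$. The matrix $\mathcal G$ is finite at the poles of $A$ and $B$ and vanishes at infinity, so it is bounded in the upper half plane. Let $\Pi$ project onto the terminal QDs, and write $H=H_h+W$, where $W$ is the gain-loss term. By Kato's smoothness theorem~\cite{Kato}, boundedness of $\Pi(z-H_h)^{-1}\Pi$ for the Hermitian operator $H_h$ implies
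\begin{equation}
\sup_{\eta>0}\int\|\Pi(\omega+i\eta-H_h)^{-1}\psi\|^2d\omega\le{\rm const}\,\|\psi\|^2 .
\end{equation}
The identity $\Pi(z-H)^{-1}=(1+\mathcal GW)\Pi(z-H_h)^{-1}$ transfers this bound to $H$. The Paley-Wiener theorem then bounds $\int_0^\infty\|\Pi e^{-iHt}\psi\|^2dt$ by a constant times $\|\psi\|^2$. Stability follows from $d\|\psi\|^2/dt=2\gamma(|\psi_N|^2-|\psi_1|^2)$.

At small $\gamma$, part (i) agrees with Ref.~\cite{Zheng3}. It also shows that under (U) or (S), no value of $\gamma$ removes any of the growing modes. In the examples of Ref.~\cite{Source}, there is one such mode for each induced antiresonance.

\section{Analytical results and discussions}
We now look for stable antiresonances, first at zero flux and then with flux.

We begin with two QDs at $\phi=0$. Take $v=1$, $E_1=E_2=1.85$, and $t_1=0.05$, so that (U) and (S) both fail. The decoupled level is $\varepsilon_1=1.8$, and
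\begin{equation}
\lambda^2D=(1-1.9\lambda-3\lambda^2)(1-1.8\lambda+\lambda^2)+\gamma^2\lambda^2 .
\end{equation}
Here $D=\gamma^2-0.98$ at $\lambda=\frac12$ and $D=\gamma^2-0.7625$ at $\lambda=\frac45$. For $0.7625<\gamma^2<0.98$, the quartic has the signs $-,+,-,+,-$ at $\lambda=-\infty,0,\frac12,\frac45,+\infty$. All four roots are real, so the growing mode present at small $\gamma$ has disappeared. By Result 1, the antiresonance remains at $\omega=1.8$.

For longer chains, the single pair of complex potentials must bring all $m$ growing modes back to the real axis at the same $\gamma$. This can always be arranged.

\medskip
\noindent\textbf{Result 3.} \emph{Let $\phi=0$. For every $N\ge2$, every $v>0$, and every sufficiently small $\gamma>0$, there is a mirror-symmetric chain with the following properties.}

\noindent\emph{(i) All molecular and sub-chain levels lie in the band, and all $m$ decoupled levels are regular. Hence $T$ has $N-1$ exact antiresonances, of which $m$ are induced by the complex potentials.}

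\noindent\emph{(ii) $H$ is similar to a Hermitian operator. In particular, its spectrum is real and the system is stable.}

\noindent\emph{For sufficiently large $v$ and suitable $\gamma$, such chains also exist with the $\varepsilon_j$ arbitrarily close to $2\cos\frac{j\pi}{m+1}$. In both cases, (i) and (ii) persist under small changes of $v$, $\gamma$, and the mirror-symmetric chain parameters.}
\medskip

We first show that (ii) holds whenever $D$ has $m$ distinct real zeros $z_i>2$ at which $Z_\pm$ are finite, $B>0$, and $D'<0$. The argument is the standard one for an indefinite metric~\cite{Bognar}, familiar from the ghost state of the Lee model~\cite{Ghost}.

Let $\mathcal P$ reflect the chain and act as the identity on the leads. Since $\mathcal PH\mathcal P=H^\dagger$, $H$ is symmetric for the form $[\psi,\chi]=\langle\psi|\mathcal P|\chi\rangle$, which has exactly $m$ negative directions. The eigenvector at $z_i$ is
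\begin{equation}
\psi_i=(z_i-H_h)^{-1}\big(A|+\rangle-i\gamma|-\rangle\big).
\end{equation}
Its even and odd parts have squared norms $A'$ and $\gamma^2B'/B^2$. Using $\gamma^2=-AB$, we find
\begin{equation}
[\psi_i,\psi_i]=A'+AB'/B=D'/B<0 .
\end{equation}
The $\psi_i$ are mutually orthogonal for this form, so they span a negative subspace of the maximal dimension $m$. Its orthogonal complement is invariant under $H$. On the complement the form is nonnegative and nondegenerate, hence positive. Reversing the sign on the span of the $\psi_i$ gives a positive scalar product in which $H$ is Hermitian. The corresponding metric operator differs from the identity by a finite-rank term, so it is bounded and has a bounded inverse. Its square root provides the similarity in (ii).

We next construct a chain with such zeros, using polynomials of Bernstein-Szeg\H{o} type~\cite{Szego}. Choose distinct $\lambda_1,\dots,\lambda_{2m}\in(0,1)$ and put
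\begin{align}
L(\lambda)&=\lambda^{-m}\prod_{i=1}^{2m}(\lambda-\lambda_i),\quad \beta=1-\prod_{i=1}^{2m}\lambda_i,\notag\\
U&=\frac{\lambda^{-1}L(\lambda^{-1})-\lambda L(\lambda)}{\lambda^{-1}-\lambda},\notag\\
V&=\frac{L(\lambda^{-1})-L(\lambda)}{\lambda^{-1}-\lambda}.
\end{align}
Both $U$ and $V$ are Laurent polynomials invariant under $\lambda\to\lambda^{-1}$, and hence polynomials in $z$. Their leading terms are $z^m$ and $\beta z^{m-1}$, and $U-V/\lambda=L$.

For $\lambda=e^{ik}$, write $L=|L|e^{i\theta(k)}$. Then
\begin{equation}
U=|L|\frac{\sin(\theta+k)}{\sin k},\qquad V=|L|\frac{\sin\theta}{\sin k}.
\end{equation}
The derivative $\theta'=\frac12\sum_i(1-\lambda_i^2)/|e^{ik}-\lambda_i|^2$ is positive, and $\theta$ rises from $0$ to $m\pi$ on $[0,\pi]$. The zeros of $U$ and $V$ thus lie in the band and strictly interlace. Consequently $Z=\beta U/V$ has the form (\ref{Z}), and repeated division gives
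\begin{equation}
Z=z-e_1-\cfrac{t_1^2}{z-e_2-\cdots-\cfrac{t_{m-1}^2}{z-e_m}}
\end{equation}
with real $e_l$ and positive $t_l$.

We take these coefficients as the left half of the chain, and join it to its mirror image by a weak hopping $t_m=t_*$. For odd $N$ we set $E_l=e_l$ for $l\le m$, and give the central QD any level in the band that is not a zero of $U$. For even $N$ we do the same for $l<m$ and set $E_m=e_m+t_*$. In either case $Z_-=Z$ exactly, and $Z_+\to Z$ locally uniformly off $[-2,2]$ as $t_*\to0$. The points of $M_+$ tend to the zeros of $V$ and, for odd $N$, to the central level. Property (i) therefore holds for small $t_*$.

Now choose $\gamma^2=\beta(a-\beta)$, and let $r=\lambda L/V$, so that $Z=\beta(1+r)/\lambda$. In the limit $t_*\to0$, we have $D=Z^2-a\lambda Z+\gamma^2$, or
\begin{equation}
-\frac{D}{a\beta}=r-\frac\beta a\Big[\frac{(1+r)^2}{\lambda^2}-1\Big].\label{key}
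\end{equation}
The function $r$ has no poles for $0<\lambda<1$. Its zeros there are the $2m$ points $\lambda_i$, and the slopes at them alternate in sign. The second term in Eq.~(\ref{key}) can be made negligible in two ways.

For fixed $v$, put $\lambda_i=1-\delta s_i$ with distinct $s_i>0$, and $\lambda=1-\delta y$. As $\delta\to0$, we have $\beta=\delta\sum_is_i+O(\delta^2)$ and
\begin{equation}
\frac r\delta\to\frac{2y\prod_i(s_i-y)}{\prod_i(s_i+y)-\prod_i(s_i-y)}
\end{equation}
locally uniformly in ${\rm Re}\,y>0$. The limit has simple zeros at the $s_i$, while the second term in Eq.~(\ref{key}) is $O(\delta^2)$. Also, $\gamma$ tends continuously to zero, so every sufficiently small value is attained.

Alternatively, fix the $\lambda_i$ and let $a\to\infty$. The second term is then $O(1/a)$. If the $\lambda_i$ are small, $\theta$ is close to $mk$, and the zeros of $U$ are close to $2\cos\frac{j\pi}{m+1}$.

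In both limits, Hurwitz's theorem gives one simple zero of $D$ near each $\lambda_i$. It is real because nonreal zeros come in conjugate pairs. The derivatives converge too, so $D'<0$ at $m$ of these zeros. In addition $B=Z>0$ for $z>2$. These strict conditions survive a small $t_*>0$ and small changes of all the parameters. This proves Result 3.

The chain in Result 3 depends on $\gamma$, so there is no conflict with Ref.~\cite{Zheng3}. A fixed chain is unstable at very small $\gamma$ and regains stability in a later window. At weak lead coupling our chains have levels near the band edge. This is unavoidable, because Result 2 requires $\|H_0\|+4v^2\ge2$ for a stable induced antiresonance at zero flux.

We now turn to nonzero flux, where uniform chains suffice. Let $E_l=0$ and $t_l=t_c$. For two QDs satisfying (U), Eqs.~(\ref{h}) and (\ref{gj}) give
\begin{equation}
\gamma_c^2=ab\Big[1+\frac{t_c^2(2-a)(2-b)}{(a+b-ab)^2}\Big].
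\end{equation}
For $a=b=1$ the self-energy is that of a series connection, and the limit $t_c\to1$ reproduces the known threshold $\sqrt2$~\cite{Zheng2}.

For general $N$, put $\omega=2t_c\cos k$. Then $Q=t_c^{N-2}\sin[(N-1)k]/\sin k$ and
\begin{equation}
Z_\pm=t_c\frac{\sin Nk\mp\sin k}{\sin(N-1)k}.\label{Zu}
\end{equation}
Equation~(\ref{tau}) becomes $\tau=2v^2\rho\,t_c^{N-1}p/(QD)$, with the polynomial
\begin{equation}
p(\omega)=1+\frac{C\sin Nk+\kappa\sin(N-1)k}{\sin k},\label{p}
\end{equation}
where $C=\cos\frac\phi2$ and $\kappa=\mp(\gamma/t_c)\sin\frac\phi2$.

\medskip
\noindent\textbf{Result 4.} \emph{Let $0<t_c<1$, $0<\phi\le\pi$, and $a\le1$. Define}
\begin{align}
\gamma_*&=\frac{t_c}{\sin(\phi/2)},\notag\\
\gamma_\infty&=\tan\frac\phi4\,\sqrt{a^2+(1-2a)t_c^2}>0 .
\end{align}
\emph{(i) Condition (U) holds, $\gamma_c\ge\gamma_\infty$ for every $N$, and $\gamma_c\to\gamma_\infty$ as $N\to\infty$.}

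\noindent\emph{(ii) For $\gamma>\gamma_*$, all zeros of $p$ are real, and at least $N-2$ distinct ones lie in $(-2t_c,2t_c)$. For $0<\gamma<\gamma_*$, $p$ has nonreal zeros for all large $N$.}

\noindent\emph{Thus, for $\gamma_*<\gamma<\gamma_\infty$, chains of all lengths are stable and have only real transmission zeros. Neither end of this window can be extended.}
\medskip

For (i), write $w=\omega/2$, $X=Z_+-w$, and $Y=w-Z_-$. Equation~(\ref{Zu}) gives
\begin{align}
X&=-t_c\sin k\,\tan\tfrac{(N-1)k}2,\notag\\
Y&=-t_c\sin k\,\cot\tfrac{(N-1)k}2,
\end{align}
so that $XY=t_c^2-w^2$ for every $N$. Continuation to $|w|>t_c$ shows that $X$ and $-Y$ then have the sign of $w$. In particular $|Z_\pm|>1$ for $|\omega|\ge2$. Since $b\le a\le1$, (U) follows.

The equation $h=0$ reads
\begin{equation}
aY-bX=\Delta\,w,\qquad \Delta=a+b-2ab\ge0 .\label{cross}
\end{equation}
By the signs just found, it has no solution with $|w|>t_c$. Hence $XY\ge0$ at each $\omega_j$. Substituting $ax_j=X+(1-a)w$ into Eq.~(\ref{gj}) gives
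\begin{align}
\gamma_j^2&=\gamma_\infty^2+(b/a)K,\notag\\
K&=X^2+2(1-a)wX-(1-2a)XY .\label{K}
\end{align}
Eliminating $w$ with Eq.~(\ref{cross}), we obtain
\begin{equation}
\Delta\,K=(a-b)X^2+\big[a-b(1-2a)^2\big]XY\ge0 .
\end{equation}
If $\Delta=0$, then $a=b=1$ and $K=X^2+XY$. So $K\ge0$ in every case, and $\gamma_c\ge\gamma_\infty$.

For the limit, take the point $\omega_j$ between the two highest sub-chain levels, where $\pi<(N-1)k<2\pi$. For large $N$, the quantities $X$, $Y$, and $w$ are positive there. Equation~(\ref{cross}) gives $bX\le aY$, so $X^2\le(a/b)t_c^2\sin^2k\to0$. Since $XY\to0$ as well, $K\to0$. This proves (i).

For (ii), evaluate $p$ at $k=j\pi/N$, $j=1,\dots,N-1$. The values are $1+(-1)^{j+1}\kappa$, and they alternate in sign if $|\kappa|>1$. This gives $N-2$ real zeros. As $p$ has degree at most $N-1$, any remaining zero is also real.

If $0<|\kappa|<1$, we use
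\begin{align}
&p=1+\frac{{\rm Im}[e^{i(N-1)k}(Ce^{ik}+\kappa)]}{\sin k},\notag\\
&|Ce^{ik}+\kappa|^2-\sin^2k\notag\\
&\qquad=(\cos k+C\kappa)^2-(1-C^2)(1-\kappa^2).
\end{align}
The last expression is negative on a fixed interval around $\cos k=-C\kappa$, so $p>0$ there for every $N$. For large $N$, $p-1$ changes sign many times on this interval, and $p$ has a positive local minimum. A nonconstant polynomial with only real zeros cannot have one, because $(\ln p)''<0$ wherever $p>0$. This proves (ii). Finally, $QD\ne0$ in the band for $\gamma<\gamma_c$, so the zeros of $p$ in the band are true antiresonances.

The window is nonempty precisely when
\begin{equation}
\Big(1-\cos\frac\phi2\Big)\sqrt{a^2+(1-2a)t_c^2}>t_c .
\end{equation}
For any flux in $(0,\pi]$, this holds if $t_c$ is small enough. At $\phi=\pi$ it reduces to $v>t_c$. At this flux the Hermitian chain has $p=1$ and no antiresonance, so all $N-2$ antiresonances are created by the gain and loss. For instance, with $t_c=1/2$ and $v^2=1/2$, they occur in a stable system for every $N$ when $1/2<\gamma<\sqrt3/2$. No antiresonance was seen at $\phi=\pi$ in Ref.~\cite{Source}, where only $N=2$ was examined at that flux.

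\section{Summary}
We have analyzed the antiresonances and the stability of a QD chain of arbitrary length with $\mathcal{PT}$-symmetric terminal potentials. Under (U) or (S), Eq.~(\ref{count}) gives the exact number of growing modes, and each decoupled state that becomes an antiresonance contributes one. Outside these regimes, we constructed for every $N$ a chain in which all decoupled states become antiresonances and the time evolution is bounded. With flux, uniform chains of all lengths are stable and have at least $N-2$ antiresonances when $\gamma_*<\gamma<\gamma_\infty$.

These results concern the linear single-particle model, without gain saturation or noise. The zero-flux stability regions are open, but we have not estimated how their size depends on $N$. The window with flux is independent of $N$, which makes it the natural choice for long chains.

\end{document}
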